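\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\cspa}{\overline{span}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{A construction of $C^*$-algebras from operator bimodules}
\author{Claude}
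\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a $C^*$-algebra to every operator bimodule over a $C^*$-algebra, and prove that its universal representation is injective. This extends Katsura's theorem on $C^*$-correspondences and answers a question of Exel. We characterize the algebra by a minimality property, and use it to find the $C^*$-envelope of the tensor algebra of every operator bimodule.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The purpose of this paper is to remove the inner product from the construction of $C^*$-algebras from $C^*$-correspondences. In \cite{K1}, Katsura defined a $C^*$-algebra $\cO_X$ for every $C^*$-correspondence $X$ over a $C^*$-algebra $A$, unifying the algebras of Pimsner \cite{Pim}, the crossed products of \cite{AEE}, and graph algebras. Three theorems justify his definition. First, $A$ and $X$ embed into $\cO_X$ \cite[Proposition 2.7]{K1}. Second, $\cO_X$ is a quotient of every $C^*$-algebra generated by an injective representation with a gauge action \cite[Proposition 7.14]{K2}. Third, $\cO_X$ is the $C^*$-envelope of the tensor algebra of $X$, as shown by Katsoulis and Kribs \cite{KK} following Muhly and Solel \cite{MS}. All three have since been extended to product systems over submonoids of groups \cite{Se1,DKKLL,Se2}. These works rest on Fock modules, and hence on $A$-valued inner products.

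In \cite{Ex}, Exel met bimodules whose inner products do not take values in $A$, and called them generalized correspondences. He defined their covariance algebras by imposing Katsura's relations on both sides, and left open the question whether $A$ and $X$ embed into them \cite[Section 1]{Ex}. Some cases reduce to ordinary correspondences, such as the corner interactions of Kwa\'sniewski \cite{Kw}. To our knowledge, the general question has remained open.

We define $\cO_X$ for an arbitrary operator bimodule $X$ over $A$, and extend all three theorems. No larger class is possible, since a matrix normed bimodule which embeds into a $C^*$-algebra is an operator bimodule. Besides the algebras of Katsura and Exel, we obtain full HNN extensions, full crossed products of unital $C^*$-algebras by free groups, and the algebras of finitely separated graphs.

The first theorem extends word for word: the universal representation is always injective (Theorem \ref{Inj}). In particular, Exel's question has an affirmative answer.

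For the second theorem, we let a gauge transformation multiply $X$ by any unitary commuting with $A$, and speak of a free gauge action. We prove that $\cO_X$ is the smallest $C^*$-algebra generated by an injective representation with a free gauge action (Theorem \ref{Smallest}). For the representations considered by Katsura, this condition is equivalent to the usual one (Proposition \ref{GaugeFree}). The change cannot be avoided. Already for $A=\C$, the usual gauge action suffices only for row and column Hilbert spaces (Proposition \ref{OpSp}).

For the third theorem, we apply our construction to the second dual of $X$. We prove that the $C^*$-envelope of the tensor algebra of $X$ is always the $C^*$-subalgebra of $\cO_{X^{**}}$ generated by $A$ and $X$ (Theorem \ref{Env}). It is a quotient of $\cO_X$, and equals $\cO_X$ for $C^*$-correspondences. Again the change is necessary. The two algebras agree for all non-degenerate $X$ over $A$ if and only if $A$ is a direct sum of algebras of compact operators (Proposition \ref{Dual}).

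Our tools are Hamana's ternary envelope \cite{Ha}, the back-and-forth argument used by Blackadar for amalgamated free products \cite{Bl}, the maximal dilations of Dritschel and McCullough \cite{DM}, and Pisier's use of multiplicative domains to reduce a problem to words of small length \cite{Pis}. The passage to $2\times2$ matrices is parallel to Ueda's comparison of HNN extensions with amalgamated free products \cite{U}.

Section \ref{SecBimod} fixes the terminology. The three theorems are proved in Sections \ref{SecAlg}, \ref{SecGauge} and \ref{SecEnv}. Section \ref{SecEx} contains the examples and counterexamples.

\section{Operator bimodules and their representations}\label{SecBimod}

For a $C^*$-algebra $A$, we write $\wt A$ for the algebra obtained by adjoining a new unit, even if $A$ has one. Ideals are closed and two-sided, and $I^\perp$ is the annihilator of an ideal $I$. A $*$-representation may be degenerate unless it is called unital.

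\begin{definition}
An {\em operator bimodule} over $A$ is an operator space $X$ with an $A$-bimodule structure, which can be realized completely isometrically as a closed subspace of some $\cB(K,H)$ so that $a\xi=\lambda(a)\xi$ and $\xi a=\xi\rho(a)$ for $*$-representations $\lambda,\rho$ of $A$ on $H,K$. It is {\em non-degenerate} if $\cspa AXA=X$.
\end{definition}

For the abstract description of operator bimodules, see \cite[Chapter 3]{BL}.

\begin{definition}
A {\em representation} $(\pi,t)$ of $X$ on a $C^*$-algebra $B$ consists of a $*$-homomorphism $\pi:A\to B$ and a completely contractive linear map $t:X\to B$ such that
$$t(a\xi)=\pi(a)t(\xi),\qquad t(\xi a)=t(\xi)\pi(a)\qquad(a\in A,\ \xi\in X).$$
It is {\em injective} if $\pi$ is injective and $t$ is completely isometric.
\end{definition}

When $B=\cB(H)$, we speak of a representation on $H$. Injective representations exist: let $X$ act on $H\oplus K$ in the upper right corner, and add a faithful representation of $A$ on which $X$ acts as zero. We write $C^*(\pi,t)$ for the $C^*$-algebra generated by $\pi(A)$ and $t(X)$. A $*$-homomorphism $C^*(\pi,t)\to C^*(\pi',t')$ is {\em canonical} if it carries $\pi$ to $\pi'$ and $t$ to $t'$. A member of a family of such algebras is the {\em smallest} if every member maps canonically onto it.

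A {\em ternary ring of operators}, or TRO, is a closed space $Z$ of operators with $ZZ^*Z\subset Z$. We put $\cK_\ell(Z)=\cspa ZZ^*$ and $\cK_r(Z)=\cspa Z^*Z$, and regard $Z$ as a corner of its linking algebra
$$L(Z)=\begin{pmatrix}\cK_\ell(Z)&Z\\ Z^*&\cK_r(Z)\end{pmatrix}.$$
A {\em ternary morphism} is a linear map preserving the product $\xi\eta^*\zeta$. We use the following two facts (\cite{Ha}, \cite[Section 8.3]{BL}).
\begin{enumerate}
\item A ternary morphism $t:Z\to B$ is the upper right corner of a unique $*$-homomorphism $\psi_t:L(Z)\to M_2(B)$ preserving the four corners. The diagonal corners are given by $\psi^\ell_t(\xi\eta^*)=t(\xi)t(\eta)^*$ and $\psi_t^r(\xi^*\eta)=t(\xi)^*t(\eta)$.
\item Every operator space $X$ embeds completely isometrically as a generating subspace of a TRO $\wh X$, its {\em ternary envelope}, with the following property. If $t$ is a complete isometry on $X$ and $Z$ is the TRO generated by $t(X)$, then $t(\xi)\mapsto\xi$ extends to a ternary morphism of $Z$ onto $\wh X$.
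\end{enumerate}

Let $X$ be an operator bimodule, and set $L_X=L(\wh X)$. The TRO $Z$ generated by $X$ in $\cB(K,H)$ is again a bimodule, so $\lambda\oplus\rho$ acts on $L(Z)$ by multipliers. The surjection $L(Z)\to L_X$ extends to multiplier algebras. Hence we obtain $*$-homomorphisms
$$\varphi_\ell:A\to\cM(\cK_\ell(\wh X)),\qquad \varphi_r:A\to\cM(\cK_r(\wh X))$$
which extend the two actions from $X$ to $\wh X$. They act on a word $\xi_1\xi_2^*\cdots\xi_{2k+1}$ through its first and last letters, so they do not depend on the realization.

\begin{definition}
An operator bimodule $X$ is a {\em generalized correspondence} if it is a TRO, that is, if $\wh X=X$.
\end{definition}

Thus a generalized correspondence is a TRO with two $*$-homomorphisms $\varphi_\ell,\varphi_r$ as above, and these can be arbitrary. This is the notion of \cite[Definition 7.1, Proposition 7.6]{Ex}.

\section{$C^*$-algebras associated with operator bimodules}\label{SecAlg}

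From now on, $X$ is an operator bimodule over $A$.

\begin{definition}
For $i=\ell,r$, we define an ideal $J_i$ of $A$ by
$$J_i=\varphi_i^{-1}\big(\cK_i(\wh X)\big)\cap(\ker\varphi_i)^\perp.$$
A representation $(\pi,t)$ satisfies {\em Condition $(*)$} if $t$ extends to a ternary morphism on $\wh X$, again denoted by $t$, and
$$\pi(a)=\psi_t^i(\varphi_i(a))\qquad(a\in J_i,\ i=\ell,r).$$
\end{definition}

\begin{definition}
Let $(\pi_X,t_X)$ be universal among the representations satisfying Condition $(*)$. We set $\cO_X=C^*(\pi_X,t_X)$.
\end{definition}

The universal representation exists because representations are contractive, and Condition $(*)$ passes to direct sums and to homomorphic images.

We encode Condition $(*)$ in a single $C^*$-algebra. Put $A_2=\wt A\oplus\wt A$ and $J=J_\ell\oplus J_r$, and let $\varphi:A_2\to\cM(L_X)$ be the direct sum of the unital extensions of $\varphi_\ell$ and $\varphi_r$. We map $A_2$ and $L_X$ into $\cM(L_X)\oplus A_2/J$ by
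$$a\mapsto(\varphi(a),a+J),\qquad k\mapsto(k,0).$$
Both maps are injective, because $J\cap\ker\varphi=0$. Let
$$D_X=A_2+L_X$$
be the sum of the two images. It is a unital $C^*$-algebra generated by $A_2$ and $X$, and $L_X$ is an ideal of it. For $a\in A_2$ and $k\in L_X$,
\begin{equation}\label{Glue}
a=k\mbox{ in }D_X\iff a\in J\mbox{ and }\varphi(a)=k.
\end{equation}

Given a representation $(\pi,t)$ on a unital $C^*$-algebra $B$, we extend $\pi$ unitally to $\wt A$, and define maps from $A_2$ and $X$ to $M_2(B)$ by
$$\pi_2(a,b)=\begin{pmatrix}\pi(a)&0\\0&\pi(b)\end{pmatrix},\qquad
t_2(\xi)=\begin{pmatrix}0&t(\xi)\\0&0\end{pmatrix}.$$

\begin{lemma}\label{Theta}
A representation $(\pi,t)$ on a unital $C^*$-algebra $B$ satisfies Condition $(*)$ if and only if $\pi_2$ and $t_2$ extend to a $*$-homomorphism $\theta_{\pi,t}:D_X\to M_2(B)$.
\end{lemma}

\begin{proof}
Assume Condition $(*)$. By (\ref{Glue}), the $*$-linear map $a+k\mapsto\pi_2(a)+\psi_t(k)$ is well defined. It is multiplicative because $\pi_2(a)\psi_t(k)=\psi_t(\varphi(a)k)$, as one checks on words $k$ in $X\cup X^*$. Conversely, such a $*$-homomorphism maps $\wh X$ into the upper right corner, and so extends $t$ to a ternary morphism. Its restriction to $L_X$ is $\psi_t$, and (\ref{Glue}) gives Condition $(*)$.
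\end{proof}

Let $C$ be a unital $C^*$-algebra, and let $D$ contain $C\oplus C$ as a unital $C^*$-subalgebra. The space of a unital $*$-representation $\theta$ of $D$ splits into a left space and a right space, the ranges of $\theta(1,0)$ and $\theta(0,1)$. These carry representations $\theta^\ell$ and $\theta^r$ of $C$. We call $\theta$ {\em balanced} if $\theta^\ell$ and $\theta^r$ are unitarily equivalent.

If $\theta$ is a balanced representation of $D_X$, and we identify its two spaces by any intertwining unitary, then $\theta=\theta_{\pi,t}$ for a representation $(\pi,t)$ satisfying Condition $(*)$. The next lemma adapts an argument of \cite{Bl}.

\begin{lemma}\label{Balance}
Every unital $*$-representation $\theta_0$ of $D$ is contained in a balanced one.
\end{lemma}

\begin{proof}
Every unital representation of $C\oplus C$ is contained in the restriction of a unital representation of $D$. Hence we can choose $\theta_1,\theta_2,\ldots$ so that $\theta_{n+1}^\ell$ contains $\theta_n^r$ and $\theta_{n+1}^r$ contains $\theta_n^\ell$. For $\theta=\bigoplus_{n\geq0}\theta_n$, each of $\theta^\ell$ and $\theta^r$ is equivalent to a subrepresentation of the other. By the Schr\"oder--Bernstein theorem for representations, they are equivalent.
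\end{proof}

\begin{theorem}\label{Inj}
For every operator bimodule $X$, the representation $(\pi_X,t_X)$ is injective. Moreover, the associated $*$-homomorphism $\theta_X:D_X\to M_2(\wt{\cO}_X)$ is injective.
\end{theorem}

\begin{proof}
By Lemma \ref{Balance}, $D_X$ has a faithful balanced representation. It has the form $\theta_{\pi,t}$ with $(\pi,t)$ satisfying Condition $(*)$, so it factors through $\theta_X$. Hence $\theta_X$ is injective. The first assertion follows because $D_X$ contains $A\oplus A$ and $X$ completely isometrically.
\end{proof}

For any representation $(\pi,t)$, put $B=C^*(\pi,t)$ and regard $(\pi,t)$ as a representation on $\wt B$. We denote by $D(\pi,t)\subset M_2(\wt B)$ the $C^*$-algebra generated by $\pi_2(A_2)$ and $t_2(X)$.

\begin{lemma}\label{DMin}
If $(\pi,t)$ is injective, then there is a $*$-homomorphism $D(\pi,t)\to D_X$ with $\pi_2(a)\mapsto a$ and $t_2(\xi)\mapsto\xi$.
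\end{lemma}

\begin{proof}
Let $Z\subset B$ be the TRO generated by $t(X)$. Then $L(Z)\subset M_2(B)$ is an ideal of $D(\pi,t)=\pi_2(A_2)+L(Z)$. The property of $\wh X$ gives a surjective $*$-homomorphism $q:L(Z)\to L_X$ with $q(t_2(\xi))=\xi$. Checking on words, we get $q(\pi_2(a)k)=\varphi(a)q(k)$. So it suffices to show that $\pi_2(a)+k\mapsto a+q(k)$ is well defined.

Suppose that $\pi_2(a)=k\in L(Z)$. Then $a\in A\oplus A$, since $k\in M_2(B)$. Also $\varphi(a)q(k')=q(k)q(k')$ for all $k'\in L(Z)$, so $\varphi(a)=q(k)$. For $b\in\ker\varphi_\ell\oplus\ker\varphi_r$ we have $\pi_2(b)L(Z)=0$. Hence $\pi_2(ba)=0$, and $ba=0$. Thus $a\in J$, and $a=q(k)$ in $D_X$ by (\ref{Glue}).
\end{proof}

The proof also shows that Condition $(*)$ cannot be imposed on ideals larger than $J_\ell$ and $J_r$ without losing injectivity.

\section{Free gauge actions}\label{SecGauge}

A representation $(\pi,t)$ {\em admits a gauge action} if there is a canonical map $C^*(\pi,t)\to C^*(\pi,zt)$ for every $z\in\T$. If $(\pi,t)$ is a representation on a Hilbert space, then $(\pi,ut)$ is a representation for every unitary $u$ in the commutant $\pi(A)'$. This leads to the following.

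\begin{definition}
A representation $(\pi,t)$ {\em admits a free gauge action} if, for every $*$-representation $\sigma$ of $C^*(\pi,t)$ and every unitary $u\in\sigma(\pi(A))'$, there is a canonical map $C^*(\pi,t)\to C^*(\sigma\pi,u\,\sigma t)$.
\end{definition}

Taking $\sigma$ faithful and $u$ scalar, we see that such a representation admits a gauge action. The next proposition says that its $C^*$-algebra is determined by $D(\pi,t)$.

\begin{proposition}\label{Compare}
Suppose that $(\pi,t)$ admits a free gauge action. Let $(\pi',t')$ be a representation on $H'$, and suppose that there is a $*$-homomorphism $\theta:D(\pi,t)\to M_2(\cB(H'))$ with $\theta\pi_2=\pi_2'$ and $\theta t_2=t_2'$. Then there is a canonical map $C^*(\pi,t)\to C^*(\pi',t')$.
\end{proposition}

\begin{proof}
Put $B=C^*(\pi,t)$. The representation $\theta$ is contained in the restriction $\tau$ to $D(\pi,t)$ of a unital representation of $M_2(\wt B)$. The latter is obtained by applying entrywise a unital representation $\sigma$ of $\wt B$ on some space $K$. Replacing $\sigma$ by an infinite multiple, we may assume that $\tau\oplus\theta$ is equivalent to $\tau$.

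An intertwining unitary respects the left and right spaces. So there are unitaries $U_\ell,U_r:K\oplus H'\to K$, both intertwining $\sigma\pi\oplus\pi'$ with $\sigma\pi$, such that
$$U_\ell\big(\sigma t(\xi)\oplus t'(\xi)\big)U_r^*=\sigma t(\xi)\qquad(\xi\in X).$$
The unitary $u=U_rU_\ell^*$ commutes with $\sigma(\pi(A))$, and $U_r$ carries $(\sigma\pi\oplus\pi',\sigma t\oplus t')$ to $(\sigma\pi,u\,\sigma t)$. By hypothesis, the latter extends to a $*$-representation of $B$. Hence so does the direct summand $(\pi',t')$.
\end{proof}

\begin{theorem}\label{Smallest}
For every operator bimodule $X$, the algebra $\cO_X$ is the smallest $C^*$-algebra generated by an injective representation admitting a free gauge action. For such a representation $(\pi,t)$, the canonical map $C^*(\pi,t)\to\cO_X$ is an isomorphism if and only if $(\pi,t)$ satisfies Condition $(*)$.
\end{theorem}

\begin{proof}
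If a representation $(\pi,t)$ on a Hilbert space satisfies Condition $(*)$, then so does $(\pi,ut)$ for each unitary $u\in\pi(A)'$. Indeed, in Lemma \ref{Theta} we can take
\begin{equation}\label{Twist}
\theta_{\pi,ut}=\Ad(u\oplus1)\circ\theta_{\pi,t}.
\end{equation}
Hence $(\pi_X,t_X)$ admits a free gauge action. It is injective by Theorem \ref{Inj}.

Now let $(\pi,t)$ be injective and admit a free gauge action. Represent $\cO_X$ faithfully on $H'$. Lemmas \ref{DMin} and \ref{Theta} give maps $D(\pi,t)\to D_X\to M_2(\cB(H'))$, so Proposition \ref{Compare} gives a canonical map $C^*(\pi,t)\to\cO_X$. It has an inverse exactly when Condition $(*)$ holds, by the universality of $\cO_X$.
\end{proof}

Call an ideal $I$ of $\cO_X$ {\em freely invariant} if the representation of $X$ on $\cO_X/I$ admits a free gauge action. The following is the counterpart of the classification of gauge-invariant ideals in \cite{K2}.

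\begin{corollary}
The map $I\mapsto\theta_X^{-1}(M_2(I))$ is a bijection from the freely invariant ideals of $\cO_X$ onto the ideals $\cI$ of $(A\oplus A)+L_X$ such that $\cI\cap(A\oplus A)=I_0\oplus I_0$ for some ideal $I_0$ of $A$.
\end{corollary}

\begin{proof}
The ideal $\cI$ attached to $I$ has the stated form, with $I_0=\pi_X^{-1}(I)$. For the representation $(\pi,t)$ on $\cO_X/I$ we have $D(\pi,t)\cong D_X/\cI$. So $\cI$ determines $I$ by Proposition \ref{Compare}.

Given $\cI$, let $I$ be the ideal generated by the entries of $\theta_X(\cI)$. The $*$-representations of $\cO_X/I$ correspond to the $(\pi,t)$ satisfying Condition $(*)$ and $\theta_{\pi,t}(\cI)=0$. By (\ref{Twist}), $I$ is freely invariant. Lemma \ref{Balance}, applied to $D_X/\cI$, gives such a $(\pi,t)$ with $\ker\theta_{\pi,t}=\cI$. Hence $\theta_X^{-1}(M_2(I))=\cI$.
\end{proof}

\section{$C^*$-envelopes of tensor algebras}\label{SecEnv}

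\begin{definition}
The {\em tensor algebra} $\cT_X^+$ is the closed algebra generated by the images of $A$ and $X$ under the representation which is universal among all representations of $X$. We call $C^*(\pi,t)$ a {\em $C^*$-cover} if the induced homomorphism $\cT_X^+\to C^*(\pi,t)$ is completely isometric. The {\em $C^*$-envelope} of $\cT_X^+$ is the smallest $C^*$-cover.
\end{definition}

\begin{definition}
A {\em dilation} of a representation $(\pi,t)$ on $H$ is a representation $(\pi',t')$ on a space containing $H$ whose compression to $H$ is $(\pi,t)$. We call $(\pi,t)$ {\em maximal} if $H$ reduces $t'(X)$ for every dilation.
\end{definition}

The space $H$ always reduces $\pi'(A)$, because the compression of $\pi'$ is multiplicative. Our first step is modelled on Sch\"affer's matrix for the unitary dilation of a contraction.

\begin{proposition}\label{Dilate}
Every representation $(\pi,t)$ on $H$ has a dilation $(\pi',t')$ satisfying Condition $(*)$, such that compression to $H$ is multiplicative on the algebra generated by $\pi'(A)$ and $t'(X)$. In particular, $\cO_X$ is a $C^*$-cover.
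\end{proposition}

\begin{proof}
We use Paulsen's off-diagonal technique \cite[Chapter 8]{Pa}. For $a,b\in M_n(\wt A)$ and $\xi\in M_n(X)$, the element $\left(\begin{smallmatrix}a&\xi\\ \xi^*&b\end{smallmatrix}\right)$ of $M_n(D_X)$ is positive if and only if $a,b\geq0$ and
$$\|(a+\varepsilon)^{-1/2}\xi(b+\varepsilon)^{-1/2}\|\leq1\qquad(\varepsilon>0).$$
Since $t$ is a completely contractive bimodule map, $\pi_2$ and $t_2$ define a unital completely positive map on $A_2+X+X^*\subset D_X$. By the theorems of Arveson and Stinespring, this map is the compression to $H\oplus H$ of a unital $*$-representation $\theta$ of $D_X$. The space $H\oplus H$ reduces $\theta(A_2)$. Thus the left and right spaces of $\theta$ decompose, as representations of $\wt A$, into $H\oplus H_\ell$ and $H_r\oplus H$.

By Lemma \ref{Balance}, there is a balanced representation $\theta_0$, on $G\oplus G$ say, containing an infinite multiple of $\theta$. Then $H_\ell\oplus G\cong G\cong G\oplus H_r$ as representations of $\wt A$. The left and right spaces of $\theta_0\oplus\theta\oplus\theta_0$ are
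$$G\oplus H\oplus(H_\ell\oplus G)\qquad\mbox{and}\qquad(G\oplus H_r)\oplus H\oplus G.$$
Identifying both with $G\oplus H\oplus G$, we get a representation $(\pi',t')$ satisfying Condition $(*)$. In this decomposition $\pi'(a)$ is diagonal and $t'(\xi)$ is lower triangular, with middle entries $\pi(a)$ and $t(\xi)$. This proves the first assertion. It follows that the norm of a matrix polynomial in $A$ and $X$ under any representation is at most its norm in $\cO_X$.
\end{proof}

Parts (i) and (ii) of the next lemma are due in substance to Dritschel and McCullough \cite{DM}; see also \cite{Ar}.

\begin{lemma}\label{Max}
\begin{enumerate}
\item Every representation on a Hilbert space has a maximal dilation.
\item If $(\pi,t)$ is maximal, then every $C^*$-cover maps canonically onto $C^*(\pi,t)$.
\item Direct sums and direct summands of maximal representations are maximal. If $(\pi,t)$ is maximal, then so is $(\pi,ut)$ for every unitary $u\in\pi(A)'$.
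\end{enumerate}
\end{lemma}

\begin{proof}
(i) A chain of successive dilations defines a representation on the completed union of the spaces, and this dilates each member of the chain. Fix $\xi\in X$ and $\zeta\in H$. The quantity $\|t'(\xi)\zeta\|+\|t'(\xi)^*\zeta\|$ is bounded and does not decrease under dilation. Choose a sequence of successive dilations, the $n$-th of which comes within $1/n$ of the supremum over all dilations of its predecessor. For their union, no further dilation changes the vectors $t'(\xi)\zeta$ and $t'(\xi)^*\zeta$. By transfinite induction, we get a dilation on a space $H_1$ for which this holds for all $(\xi,\zeta)\in X\times H$. Repeat the procedure to get $H_1\subset H_2\subset\cdots$. The union is maximal.

(ii) Let $C$ be a $C^*$-cover. The representation induces a completely contractive homomorphism on $\cT_X^+\subset C$. By Meyer's theorem \cite[Theorem 2.1.13]{BL}, its unital extension to $\C1+\cT_X^+\subset\wt C$ is completely contractive. Hence it is the compression of a $*$-representation of $\wt C$. By maximality, $H$ reduces this $*$-representation.

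(iii) A dilation of a direct sum dilates each summand. A dilation of one summand, together with the remaining summands, dilates the sum. This proves the first assertion. If $(\pi',t')$ dilates $(\pi,ut)$, then $(\pi',(u^*\oplus1)t')$ dilates $(\pi,t)$, which proves the second.
\end{proof}

The next lemma is the main step. It is essential that $\rho$ need not be normal.

\begin{lemma}\label{Approx}
Let $(\pi,t)$ be a maximal representation on $H$, and let $N\subset\cB(H)$ be a von Neumann algebra containing $1$ and $\pi(A)$. Let $E\subset M_2(\cB(H))$ be the $C^*$-algebra generated by $N\oplus N$ and $t_2(X)$. Let $(\pi',t')$ be a representation on $H'$. Suppose that there are unital $*$-homomorphisms $\rho:N\to\cB(H')$ and $\theta:E\to M_2(\cB(H'))$ with
$$\rho\pi=\pi',\qquad\theta t_2=t_2',\qquad\theta(a\oplus b)=\rho(a)\oplus\rho(b)\quad(a,b\in N).$$
Then every $C^*$-cover $C$ maps canonically onto $C^*(\pi',t')$.
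\end{lemma}

\begin{proof}
We regard $A$ and $X$ as subsets of $C$. Fix a finite-dimensional subspace $F\subset H'$ with orthonormal basis $\zeta_1,\ldots,\zeta_n$, and put $\zeta=(\zeta_j)_j\in(H')^n$. Let $M_n(E)$ act on $H^n\oplus H^n$, and let $\theta^{(n)}$ be its representation on $(H')^n\oplus(H')^n$ induced by $\theta$. Define a positive functional on $M_n(E)$ by
$$\phi(x)=\ip{\theta^{(n)}(x)(\zeta\oplus\zeta)}{\zeta\oplus\zeta}.$$
For a functional $\omega$ on $M_n(E)$, define a functional $\delta\omega$ on $M_n(N)$ by $\delta\omega(a)=\omega(a\oplus(-a))$. Then $\delta\phi=0$. Let $\Omega$ be the cone of restrictions to $M_n(E)$ of normal positive functionals on $\cB(H^n\oplus H^n)$.

We claim that $\phi$ is a weak$^*$ limit of functionals $\omega\in\Omega$ with $\delta\omega=0$. Take $x_1,\ldots,x_m\in M_n(E)$. Since $\Omega$ is weak$^*$ dense in the positive cone of $M_n(E)^*$, the point $(\phi(x_1),\ldots,\phi(x_m),0)$ lies in the weak closure of the convex set
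$$\{(\omega(x_1),\ldots,\omega(x_m),\delta\omega)\mid\omega\in\Omega\}\subset\C^m\oplus M_n(N)_*.$$
Here we use that the dual of $M_n(N)_*$ is $M_n(N)$. The point therefore lies in the norm closure. So we can choose $\omega\in\Omega$ close to $\phi$ on each $x_j$, with $\|\delta\omega\|$ as small as we like. Let $\delta\omega=\mu_+-\mu_-$ be the Jordan decomposition, and extend $\mu_\pm$ to normal positive functionals on $\cB(H^n)$. Add $\mu_-$ to $\omega$ on the first summand $H^n$, and add $\mu_+$ on the second. This changes $\omega$ by $\|\delta\omega\|$ in norm, and produces an element of $\Omega$ annihilated by $\delta$. The claim follows.

Take $\omega\in\Omega$ with $\delta\omega=0$. Put $G=H\otimes\ell^2$, and let operators on $H$ act on $G$ by amplification. Then $\omega$ is the vector functional of some $(\eta^\ell_j)_j\oplus(\eta_j^r)_j\in G^n\oplus G^n$. Define $V_\ell,V_r:F\to G$ by $V_i\zeta_j=\eta_j^i$. The equation $\delta\omega=0$ says that
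$$V_\ell^*aV_\ell=V_r^*aV_r\qquad(a\in N).$$
Hence $aV_\ell\zeta_j\mapsto aV_r\zeta_j$ defines a partial isometry $v$ commuting with $N$. We replace $G$ by $G\oplus G$, with $V_\ell$ and $V_r$ mapping into the first summand. Then
$$u=\begin{pmatrix}v&1-vv^*\\1-v^*v&v^*\end{pmatrix}$$
is a unitary commuting with $N$, and $uV_\ell=V_r$.

By Lemma \ref{Max}, the representation $(\pi,ut)$ on $G$ extends to a unital $*$-representation $\sigma$ of $\wt C$. The completely positive map $\Psi_\omega=V_r^*\sigma(\cdot)V_r:\wt C\to\cB(F)$ satisfies
\begin{align*}
\Psi_\omega(a)&=V_r^*\pi(a)V_r,&\Psi_\omega(\xi^*\xi)&=V_r^*t(\xi)^*t(\xi)V_r,\\
\Psi_\omega(\xi)&=V_\ell^*t(\xi)V_r,&\Psi_\omega(\xi\xi^*)&=V_\ell^*t(\xi)t(\xi)^*V_\ell
\end{align*}
for $a\in\wt A$ and $\xi\in X$. The matrix entries of these operators are the numbers $\omega(y\otimes e_{jk})$, where $y\in E$ is one of $0\oplus\pi(a)$, $t_2(\xi)^*t_2(\xi)$, $t_2(\xi)$ and $t_2(\xi)t_2(\xi)^*$. As $\omega\to\phi$, the four operators therefore converge to the compressions to $F$ of
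\begin{equation}\label{Four}
\pi'(a),\qquad t'(\xi)^*t'(\xi),\qquad t'(\xi),\qquad t'(\xi)t'(\xi)^*.
\end{equation}
In particular $\Psi_\omega(1)\to1$, so the net $(\Psi_\omega)$ is eventually bounded. Let $\Psi_F$ be a pointwise cluster point.

Now let $F$ increase, and take a cluster point $\Psi:\wt C\to\cB(H')$ of the maps $\Psi_F$ in the point-weak$^*$ topology. It is unital and completely positive, and sends $a$, $\xi^*\xi$, $\xi$, $\xi\xi^*$ to the operators (\ref{Four}). By Choi's theorem \cite[Theorem 3.18]{Pa}, $A$ and $X$ lie in the multiplicative domain of $\Psi$. They generate $C$, so $\Psi$ is a $*$-homomorphism.
\end{proof}

We regard the second dual $X^{**}$ as an operator bimodule over the von Neumann algebra $\wt A^{**}=(\wt A)^{**}$. To do so, take an injective representation on some $B$, and identify $X^{**}$ and $\wt A^{**}$ with the weak$^*$ closures of $X$ and $\wt A$ in $\wt B^{**}$. The actions are unital and separately weak$^*$ continuous, so they do not depend on this choice. Every representation $(\pi,t)$ of $X$ on a Hilbert space extends by weak$^*$ continuity to a representation $(\bar\pi,\bar t)$ of $X^{**}$ with $\bar\pi$ unital.

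\begin{theorem}\label{Env}
For every operator bimodule $X$, the $C^*$-envelope of $\cT_X^+$ is the $C^*$-subalgebra of $\cO_{X^{**}}$ generated by $A$ and $X$. In particular, the inclusions of $A$ and $X$ induce a $*$-homomorphism $\cO_X\to\cO_{X^{**}}$, and $\cO_X$ is the $C^*$-envelope if and only if this map is injective.
\end{theorem}

\begin{proof}
Represent $\cO_{X^{**}}$ faithfully and unitally on $H'$, and let $(\pi',t')$ be the restriction of its universal representation to $A$ and $X$. Every representation of $X$ on a Hilbert space extends to $X^{**}$. So Proposition \ref{Dilate}, applied to $X^{**}$, shows that $C^*(\pi',t')$ is a $C^*$-cover.

Take an injective representation of $X$ on some $B$, and compose it with the universal representation of $\wt B$. The weak$^*$ continuous extension of the result is an injective representation of $X^{**}$. Let $(\pi,t)$ be a maximal dilation of this representation of $X$. Then $(\bar\pi,\bar t)$ is injective, because it has an injective compression. Lemmas \ref{DMin} and \ref{Theta}, applied to $X^{**}$, give $*$-homomorphisms
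$$D(\bar\pi,\bar t)\to D_{X^{**}}\to M_2(\cB(H')).$$
Put $N=\bar\pi(\wt A^{**})$ and $\rho=\pi_{X^{**}}\circ\bar\pi^{-1}$. The algebra $E$ of Lemma \ref{Approx} is a subalgebra of $D(\bar\pi,\bar t)$, and we let $\theta$ be the restriction of the above composition. That lemma shows that every $C^*$-cover maps canonically onto $C^*(\pi',t')$. The last assertion follows because $\cO_X$ is a $C^*$-cover.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{$C^*$-correspondences}

A $C^*$-correspondence $X$ over $A$ is a generalized correspondence in which $\cK_r(X)$ is the ideal $I=\cspa\ip{X}{X}$ of $A$. The ideal $J_\ell$ is Katsura's ideal $J_X$. We have $I\subset J_r$, and $\varphi_r$ maps both ideals injectively onto $\cK_r(X)$, so $J_r=I$. Hence the right half of Condition $(*)$ reads
\begin{equation}\label{Toep}
t(\xi)^*t(\eta)=\pi(\ip{\xi}{\eta})\qquad(\xi,\eta\in X).
\end{equation}
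This equation defines the representations of \cite{K1}, and implies that $t$ is a ternary morphism. Thus $\cO_X$ is Katsura's algebra. By Proposition \ref{Dilate}, the representations satisfying (\ref{Toep}) determine the norms of $\cT_X^+$, so $\cT_X^+$ is the tensor algebra of \cite{MS}.

\begin{proposition}\label{GaugeFree}
If a representation $(\pi,t)$ satisfies {\rm(\ref{Toep})} and admits a gauge action, then it admits a free gauge action.
\end{proposition}

\begin{proof}
It suffices to prove
$$\|f(\pi,ut)\|\leq\sup_{z\in\T}\|f(\pi,zt)\|$$
for every representation on $H$ satisfying (\ref{Toep}), every unitary $u\in\pi(A)'$, and every $*$-polynomial $f$ in $A$ and $X$.

For a unitary $w\in\pi(A)'$, the formula $t(\xi)\zeta\mapsto t(\xi)w\zeta$ defines a unitary on $\cspa t(X)H$, by (\ref{Toep}). Extending it by the identity, we get a unitary $\alpha(w)\in\pi(A)'$. Put $w_n=1$ for $n\leq0$ and $w_{n+1}=u\alpha(w_n)$ for $n\geq0$. Then $w_{n+1}t(\xi)w_n^*=ut(\xi)$ for $n\geq0$.

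Let $S$ be the shift on $\ell^2(\Z)$, and $W=\bigoplus_nw_n$. If $f$ has degree at most $d$, then
$$Wf(\pi\otimes1,t\otimes S)W^*=f(\pi\otimes1,ut\otimes S)\quad\mbox{on }H\otimes\ell^2(\Z_{\geq d}).$$
The operator on the right commutes with $1\otimes S$, so its norm equals the norm of its restriction to this subspace. Hence $\sup_z\|f(\pi,zut)\|\leq\sup_z\|f(\pi,zt)\|$.
\end{proof}

Thus Theorem \ref{Smallest} contains Katsura's minimality theorem and the gauge-invariant uniqueness theorem. The representation of $X$ on $\cO_{X^{**}}$ is injective, satisfies Condition $(*)$, and admits a gauge action. So $\cO_X\to\cO_{X^{**}}$ is injective, and Theorem \ref{Env} contains the theorem of \cite{KK}.

\subsection{Generalized correspondences and interactions}

Let $X$ be a generalized correspondence. Exel's Toeplitz algebra is universal for the representations $(\pi,t)$ in which $t$ is a ternary morphism. His covariance algebra $C^*(A,X)$ is its quotient by the left and right redundancies \cite[Definition 7.12]{Ex}. The left ones are the elements $\pi(a)-k$ with $a\in(\ker\varphi_\ell)^\perp$, $k\in\cspa t(X)t(X)^*$ and $\pi(a)t(\xi)=kt(\xi)$ for all $\xi$. The right ones are defined symmetrically.

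The representation on $\cM(L_X)$ shows that $\psi_t$ is injective in the Toeplitz algebra. Hence the redundancies are exactly the elements $\pi(a)-\psi_t^i(\varphi_i(a))$ with $a\in J_i$, and $C^*(A,X)=\cO_X$. Theorem \ref{Inj} now answers Exel's question.

\begin{corollary}
For every generalized correspondence $X$ over $A$, the canonical maps from $A$ and $X$ to $C^*(A,X)$ are injective. In particular, $A$ embeds into the covariance algebra of every interaction in the sense of \cite{Ex}.
\end{corollary}

For $C^*$-correspondences, the next statement is due to Katsoulis and Ramsey; see \cite{KR}.

\begin{proposition}\label{Proper}
Let $X$ be a generalized correspondence with $\cspa J_\ell X=X=\cspa XJ_r$. Then every representation on a Hilbert space satisfying Condition $(*)$ is maximal. Hence $\cO_X$ is the $C^*$-envelope of $\cT_X^+$.
\end{proposition}

\begin{proof}
Let $(\pi',t')$ dilate such a representation $(\pi,t)$ on $H$, and let $P$ be the projection onto $H$. By Proposition \ref{Dilate}, we may assume that $(\pi',t')$ satisfies Condition $(*)$. Put $\Delta(k)=P\psi_{t'}^\ell(k)|_H-\psi_t^\ell(k)$ for $k\in\cK_\ell(X)$. Then
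$$\Delta(\xi\xi^*)=Pt'(\xi)(1-P)t'(\xi)^*|_H\geq0.$$
Sums of elements $\xi\xi^*$ are dense in the positive cone, so $\Delta$ is positive. It vanishes on $\varphi_\ell(J_\ell)$, which contains an approximate unit of $\cK_\ell(X)$. Hence $\Delta=0$, and $t'(\xi)^*H\subset H$. By symmetry, $t'(\xi)H\subset H$. The last assertion follows from Lemma \ref{Max} (ii).
\end{proof}

As an example, let $\alpha,\beta:A\to C$ be unital injective $*$-homomorphisms, and let $X=C$ with $\varphi_\ell=\beta$ and $\varphi_r=\alpha$. Then $J_\ell=J_r=A$. When $\pi$ is unital, Condition $(*)$ says that $t(c)=v\psi(c)$ for a unitary $v$ and a unital $*$-homomorphism $\psi$ with $\pi=\psi\alpha=\Ad v\circ\psi\beta$. So $\cO_X$ is the full HNN extension \cite{U}.

\subsection{$C^*$-algebras generated by unitary matrices}

\begin{proposition}\label{Unitary}
Let $B$ be generated by a $C^*$-subalgebra $A$ and a closed $A$-subbimodule $X$, and suppose that the inclusion admits a free gauge action. Suppose that $X$ is generated, as a closed bimodule, by the entries of rectangular matrices $w$ over $X$ for which $w^*w$ and $ww^*$ are projections over $A$. Then $B\cong\cO_X$ canonically, and $B$ is the $C^*$-envelope of $\cT_X^+$.
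\end{proposition}

\begin{proof}
Represent $B$ faithfully on $H$, and let $(\pi',t')$ be a dilation of the inclusion. For an $m\times n$ matrix $w$ as above, $t'(w)=\pi'(ww^*)t'(w)\pi'(w^*w)$ is a contraction whose compression is a unitary from $w^*wH^n$ onto $ww^*H^m$. Hence $t'(w)H^n\subset H^m$ and $t'(w)^*H^m\subset H^n$. So the inclusion is maximal, and every $C^*$-cover, including $\cO_X$, maps canonically onto $B$. Theorem \ref{Smallest} gives the inverse map $B\to\cO_X$.
\end{proof}

In each of the following cases, the defining relations are preserved when $X$ is multiplied by a unitary commuting with $A$, so Proposition \ref{Unitary} applies.
\begin{enumerate}
\item $B$ is the full crossed product of a unital $C^*$-algebra $A$ by a free group, and $X=\cspa\bigcup_jAu_j$, where the unitaries $u_j$ implement the free generators.
\item $B$ is universal for the entries of an $m\times n$ unitary matrix \cite{Mc}, $A=\C$, and $X$ is the span of the entries.
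\item $B$ is the $C^*$-algebra of a finitely separated graph \cite{AG}, and $A$ and $X$ are the closed spans of the vertex projections and of the edge partial isometries. The matrices $w$ are the rows formed by the edges in one block of the separation.
\end{enumerate}

\subsection{Operator spaces}

We show that the usual gauge action cannot replace the free one in Theorem \ref{Smallest}.

\begin{proposition}\label{OpSp}
Let $X\neq0$ be an operator space, regarded as a bimodule over $\C$. Consider the algebras $C^*(\pi,t)$ of the injective representations which satisfy Condition $(*)$ and admit a gauge action. If $X$ is a row or column Hilbert space, then they all equal $\cO_X$. Otherwise, four of them have no common non-zero canonical quotient.
\end{proposition}

\begin{proof}
A column Hilbert space is a $C^*$-correspondence, so Proposition \ref{GaugeFree} and Theorem \ref{Smallest} apply. The row case follows by taking adjoints.

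If $\cK_r(\wh X)$ or $\cK_\ell(\wh X)$ is one-dimensional, then $\wh X$, and hence $X$, is a column or row Hilbert space. So assume that both have dimension at least two. Represent $\cO_X$ faithfully and unitally on an infinite-dimensional space $H$, with multiplicity $\dim H$, and let $(\pi,t)$ be the resulting representation.

The algebra $\C1+\psi_t^\ell(\cK_\ell(\wh X))$ has a self-adjoint element with at least two points in its spectrum. Functional calculus gives non-zero positive elements $h_1,h_2$ of this algebra, each with non-zero kernel, such that $h_1+h_2=1$. Choose $k_1,k_2\in\C1+\psi_t^r(\cK_r(\wh X))$ in the same way. The kernels and the closures of the ranges of these four operators all have dimension $\dim H$. So for each pair $(i,j)$ there is a unitary $u$ with $uh_iu^*k_j=0$.

Let $z\in C(\T)$ be the identity function. The representation $(\pi\otimes1,ut\otimes z)$ is injective, satisfies Condition $(*)$, and admits a gauge action. The corresponding quotient map of $\cO_X$ sends $h_ik_j$ to $uh_iu^*k_j\otimes1=0$. Since $\sum_{i,j}h_ik_j=1$, a common quotient of these four algebras is zero.
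\end{proof}

\subsection{Bimodules over algebras of compact operators}

Finally, we determine the coefficient algebras for which the second dual in Theorem \ref{Env} is not needed.

\begin{proposition}\label{Dual}
For a $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $\cO_X$ is the $C^*$-envelope of $\cT_X^+$ for every non-degenerate operator bimodule $X$ over $A$.
\item The same holds for every non-degenerate generalized correspondence.
\item $A$ is a $c_0$-direct sum of algebras $\cK(G_j)$ of compact operators on Hilbert spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii).

Assume (ii). Let $\sigma$ be an irreducible representation of $A$ on $G$, and let $X=\cK(G)$ with both actions given by $\sigma$. Then $J_\ell$ and $J_r$ both equal $J_\sigma=\sigma^{-1}(\cK(G))\cap(\ker\sigma)^\perp$. Let $p\in X$ be a projection of rank one. We have $X^{**}=\cB(G)$, and $\bar\sigma$ maps a direct summand of $\wt A^{**}$ isomorphically onto $\cB(G)$. If $a$ is the element of this summand corresponding to $p$, then Condition $(*)$ for $X^{**}$ gives
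$$t_{X^{**}}(p)^*t_{X^{**}}(p)=\pi_{X^{**}}(a)=t_{X^{**}}(p)t_{X^{**}}(p)^*.$$
By (ii) and Theorem \ref{Env}, $t_X(p)$ is normal. If $J_\sigma$ were zero, then $\sigma\otimes1$ and $\xi\mapsto\xi\otimes e_{12}$ would form a representation on $G\otimes\C^2$ satisfying Condition $(*)$. This is impossible, because $p\otimes e_{12}$ is not normal. Hence $J_\sigma\neq0$, and by irreducibility $\sigma$ maps $J_\sigma$ isomorphically onto $\cK(G)$.

The ideals $J_\sigma$ are simple, so any two are equal or orthogonal. No irreducible representation vanishes on their closed sum, so this sum is $A$. This proves (iii).

Assume (iii), and let $X$ be non-degenerate. By Lemma \ref{Max}, $X$ has an injective maximal representation $(\pi,t)$. After removing a zero summand, we may assume that $\pi$ is non-degenerate. Then $\pi$ extends to an isomorphism of $\cM(A)=\prod_j\cB(G_j)$ onto $N=\pi(A)''$. Let $(\pi',t')$ come from a faithful non-degenerate representation of $\cO_X$ on $H'$. Then $\pi'$ is non-degenerate, and extends to a unital representation $\rho$ of $N\cong\cM(A)$.

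The $C^*$-algebra $E_0$ generated by $\pi(A)\oplus\pi(A)$ and $t_2(X)$ is an ideal of the algebra $E$ in Lemma \ref{Approx}. Lemmas \ref{DMin} and \ref{Theta} give a non-degenerate representation of $E_0$ on $H'\oplus H'$. Its extension $\theta$ to $E$ agrees with $\rho\oplus\rho$ on $N\oplus N$. Lemma \ref{Approx} now gives (i).
\end{proof}

The simplest counterexample is $A=C([0,1])$ and $X=\C$, with both actions given by evaluation at $0$. There $t_X(1)$ is a non-normal partial isometry, whereas its image in the $C^*$-envelope is normal. For an individual bimodule $X$, we do not know a simple necessary and sufficient condition for the map $\cO_X\to\cO_{X^{**}}$ to be injective.

\end{document}
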